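\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\DA}{\mathcal D_A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Hardy spaces of differential forms on Riemannian manifolds with nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete $n$-dimensional manifold with nonnegative sectional curvature and Euclidean volume growth. We prove that, in every degree, the Hardy space of exact forms is the closure in $L^p$ of the closed forms in $L^2\cap L^p$ when $\frac{2n}{n+2}<p\le2$. The Hodge projector and the Riesz transforms on forms are bounded on $L^p$ for $p$ in an interval around $2$. Moreover, the Hodge--Dirac operator with bounded measurable accretive coefficients satisfies quadratic estimates. The geometry enters the constants only through $n$ and the volume ratio. No Bochner formula or pointwise heat kernel bound is used: everything follows from doubling and a Poincar\'e lemma for bounded forms.
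\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

On any doubling manifold, Auscher, McIntosh and Russ \cite{amr} constructed Hardy spaces of differential forms on which the Riesz transforms are bounded. To extract $L^p$ estimates from this theory, one must identify these spaces with subspaces of $L^p$. The usual sufficient condition is a Gaussian bound for the heat kernel on forms. Devyver and Russ \cite{DR} dispensed with it for exact $1$-forms on manifolds with quadratic curvature decay. Their argument goes back to the scalar heat kernel through $e^{-t\Delta}du=de^{-t\Delta}u$, and is therefore confined to degree one. The recent proof of the Coulhon--Duong conjecture \cite{CJLL} is also scalar, since it uses the Markov property.

In higher degree, the results known to us need either control of the curvature term in Bochner's formula, as in \cite{Ba}, or an explicit model for the geometry, such as conic ends \cite{GS} or Lipschitz charts \cite{MM}. Nonnegative sectional curvature provides neither. It gives no sign to the curvature term on $k$-forms for $2\le k\le n-2$, and no lower bound on the injectivity radius. We refer to \cite{Lo} for the Hodge Laplacian in this context.

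The same obstacle appears in $L^2$ when the metric is perturbed. Building on the solution of Kato's problem \cite{AHLMT}, Axelsson, Keith and McIntosh \cite{AKM} proved quadratic estimates for Hodge--Dirac operators with measurable coefficients on $\mathbb R^n$ and on compact manifolds. The extensions of their method to complete manifolds in \cite{BM,AMRo} assume a positive injectivity radius and give inhomogeneous estimates.

We treat both questions, in all degrees, for manifolds with nonnegative sectional curvature and Euclidean volume growth. The proofs apply to a larger class, which is defined without curvature.

\subsection{The geometric context}

Let $(M,g)$ be a complete, connected, noncompact, oriented manifold of dimension $n\ge2$, with measure $\mu$. Write $V(x,r)=\mu(B(x,r))$ and $\fint_E=\mu(E)^{-1}\int_E$. Forms are complex valued, $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_E$ is the $L^2(E)$ norm. The uncentered maximal operator is $\mathcal M$.

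Our first assumption is doubling: for some $D\ge n$,
\begin{equation}\label{D}\tag{D}
V(x,R)\lesssim (R/r)^DV(x,r),\qquad x\in M,\ 0<r<R.
\end{equation}
It implies that $V(x,r)\to\infty$ as $r\to\infty$. The second is a scale invariant Poincar\'e lemma. We require a constant $\kappa\ge1$ such that, for each ball $B$ of radius $r$ and each smooth closed form $\omega$ of positive degree on $\kappa B$, there is a smooth form $v$ on $B$ with
\begin{equation}\label{P}\tag{$P_\infty$}
dv=\omega,\qquad \sup_B|v|\le\kappa r\sup_{\kappa B}|\omega|.
\end{equation}
Both assumptions are invariant under bi-Lipschitz changes of the metric. Constants implicit in $\lesssim$ and $\simeq$ depend only on $n$, on the constants in \eqref{D} and \eqref{P}, and on the exponents and ellipticity bounds in use.

\subsection{Tent and Hardy spaces}

Let $\Delta=dd^*+d^*d$, and let $\Pi$ be the orthogonal projector onto $\overline{\mathcal R(d)}$. We shall see that, under our assumptions, $\overline{\mathcal R(d)}$ is the space of all closed $L^2$ forms. In particular there are no harmonic $L^2$ forms. For $\omega\in L^2$, set
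\[
\mathcal A\omega(x)=\Big(\iint_{d(x,y)<t}|td^*e^{-t^2\Delta}\omega(y)|^2\,\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.
\]
For $1<p\le2$, the space $H^p_d(\Lambda^kT^*M)$ is the completion of the $k$-forms $\omega\in\overline{\mathcal R(d)}$ with finite tent space norm $\|\mathcal A\omega\|_p$. For $p>2$ one inserts a large power of $t^2\Delta$. Exchanging $d$ and $d^*$ gives $H^p_{d^*}$, and $H^p=H^p_d\oplus H^p_{d^*}$.

We use the following consequences of \eqref{D}, from \cite[Sections 3, 5 and 6]{amr} and \cite{AMM}.
\begin{itemize}
\item[(H1)] For $\omega\in L^2$, one has $\|\omega\|_p\lesssim\|\omega\|_{H^p}$ if $1<p\le2$, and $\|\omega\|_{H^p}\lesssim\|\omega\|_p$ if $2\le p<\infty$.
\item[(H2)] The $L^2$ pairing identifies $H^{p'}$ with the dual of $H^p$. The operators $d\Delta^{-1/2}$ and $d^*\Delta^{-1/2}$ are bounded on $H^p$.
\item[(H3)] If $f$ is supported in $E$, then $\|t^2d^*de^{-t^2\Delta}f\|_F\lesssim(1+d(E,F)/t)^{-2}\|f\|$.
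\end{itemize}

Let $A$ be a bounded measurable field of endomorphisms of $\Lambda T^*M\otimes\mathbb C$ which is accretive: $\re\langle A\xi,\xi\rangle\ge c_A|\xi|^2$ with $c_A>0$. Put
\[
\DA=d+A^{-1}d^*A,\qquad \mathcal Q_t=t\DA(1+t^2\DA^2)^{-1}.
\]
By \cite[Section 2]{AKM}, $\DA$ is bisectorial, and $L^2$ is the topological direct sum of its kernel, $\overline{\mathcal R(d)}$ and $A^{-1}\overline{\mathcal R(d^*)}$. The kernel is trivial here, by accretivity, because closed $L^2$ forms lie in $\overline{\mathcal R(d)}$.

\subsection{Statement of the results}

\begin{theorem}\label{main1}
Assume \eqref{D} and \eqref{P}.
\begin{enumerate}
\item If $\frac{2D}{D+2}<p\le2$, then for every degree $k$, with equivalent norms,
\[
H^p_d(\Lambda^kT^*M)=\overline{\{\omega\in (L^2\cap L^p)(\Lambda^kT^*M);\ d\omega=0\}}^{L^p}.
\]
The same holds with $d^*$ in place of $d$.
\item There is $\varepsilon>0$ such that, if $|\frac1p-\frac12|<\varepsilon$, then $H^p(\Lambda T^*M)=L^p(\Lambda T^*M)$, and $\Pi$, $d\Delta^{-1/2}$ and $d^*\Delta^{-1/2}$ are bounded on $L^p(\Lambda T^*M)$.
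\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Assume \eqref{D} and \eqref{P}. For every bounded accretive $A$,
\[
\int_0^\infty\|\mathcal Q_tF\|^2\frac{dt}t\simeq\|F\|^2,\qquad F\in L^2(\Lambda T^*M).
\]
Consequently $\DA$ has a bounded $H^\infty$ functional calculus, and
\[
\|\sqrt{\DA^2}\,u\|\simeq\|du\|+\|d^*Au\|.
\]
\end{theorem}

\begin{corollary}\label{curv}
Both theorems hold in each of the following cases, and for every metric bi-Lipschitz to such a metric:
\begin{enumerate}
\item $\sec\ge0$ and $V(x,r)\ge v_0r^n$ for all $x$ and $r$. Then $D=n$, and the geometry enters $\varepsilon$ and the constants only through $n$ and $v_0$.
\item $M$ is a Cartan--Hadamard manifold satisfying \eqref{D}.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, \eqref{D} is the Bishop--Gromov inequality, and Proposition \ref{concave} below gives \eqref{P} and orientability. In the second, the contraction $y\mapsto\exp_x(s\exp_x^{-1}y)$ is $s$-Lipschitz for $0\le s\le1$, and Cartan's homotopy formula gives \eqref{P}.
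\end{proof}

\begin{corollary}
Assume \eqref{D} and \eqref{P}. Let $g'$ be a measurable metric comparable to $g$, and let $f$ be bounded and holomorphic on an open bisector around $\mathbb R\setminus\{0\}$. Then
\[
\|f(d+d^*_{g'})-f(d+d^*_g)\|_{2\to2}\le C\|f\|_\infty\|g'-g\|_\infty,
\]
where $C$ also depends on the bisector and on the comparability constant.
\end{corollary}

\begin{proof}
One has $d+d^*_{g'}=\DA$ with $A$ positive and $\|A-I\|_\infty\lesssim\|g'-g\|_\infty$. Put $A_z=I+z(A-I)$. By Theorem \ref{main2} and \cite[Section 6]{AKM}, $z\mapsto f(\mathcal D_{A_z})$ is bounded and holomorphic within distance $c/\|A-I\|_\infty$ of $[0,1]$. Apply Cauchy's estimate.
\end{proof}

\begin{remark}
Under \eqref{D} and \eqref{P} alone, some restriction on $p$ is necessary. For $n\ge3$ and $a>1$, take a metric on $\mathbb R^n$ equal to $dr^2+a^2r^2g_{S^{n-1}}$ at infinity. It is bi-Lipschitz to the flat metric, but the identification fails for large $p$ by the result of \cite{DR} on conical ends. We do not know whether all $p\in(1,\infty)$ are allowed in Corollary \ref{curv}(1), nor whether the volume assumption can be removed there.
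\end{remark}

\subsection{Strategy of the proof}

In Section \ref{prel} we derive \eqref{P} from the curvature assumption. We use strictly concave functions of the type introduced by Perelman \cite{Pe}; see also \cite{Ka,MY}. We then turn \eqref{P} into a regularization $S_t$ of the de Rham complex at each scale, with Euclidean-type kernel bounds, by a quantitative version of Weil's argument \cite{We}. This replaces the heat kernel on forms. For functions, the passage from contractibility to Poincar\'e inequalities is due to Semmes \cite{Se}.

In Section \ref{hardy}, the operators $S_t$ give a Calder\'on--Zygmund decomposition which preserves closedness. Its use follows \cite{AC} for square functions and \cite{Le} for the Hodge projector. Euclidean counterparts can be found in \cite{MM,Sc}.

Section \ref{quad} proves Theorem \ref{main2}. There is no frame on which to base a $T(b)$ argument, and we proceed differently. We first show that harmonic forms lie near spaces of bounded dimension, with errors that are square summable over all cubes. The dimension count is in the spirit of \cite{CM}. We then solve a family of self-adjoint minimization problems, for which summability comes from monotonicity. Finite dimensionality allows us to recover the non-self-adjoint problem from boundedly many of them. The idea of introducing a parameter and removing it by rational interpolation comes from the proof of the matrix Carleson embedding theorem by Culiuc and Treil \cite{CT}.

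\section{Preliminary estimates}\label{prel}

\subsection{Contracting balls}

\begin{proposition}\label{concave}
If $\sec\ge0$ and $V(x,r)\ge v_0r^n$ for all $x$ and $r$, then $M$ is simply connected and \eqref{P} holds with $\kappa=\kappa(n,v_0)$.
\end{proposition}

\begin{proof}
In polar coordinates at any point, $d\mu=J(\xi,s)s^{n-1}ds\,d\xi$, where $J=0$ beyond the cut time, $J\le1$, and $J$ is nonincreasing in $s$. Put $c_0=8^{-n}v_0/2$. Since $J\le1$, there is $\tau=\tau(n,v_0)\in(0,1)$ with the following property. For all $y$, $R$ and unit $\xi\in T_yM$, the points of $B(y,3R)$ reached from $y$ by a minimizing geodesic with initial direction $\zeta$ satisfying $|\langle\zeta,\xi\rangle|\le\tau$ have measure at most $c_0R^n/2$. Put $K=8/\tau^2$.

\emph{A good scale.} Fix $x$ and $r$, and use polar coordinates at $x$. The function $a(s)=\int J(\xi,s)d\xi$ is bounded and nonincreasing. By the pigeonhole principle there is $\rho\in[8r,C(n,v_0)r]$ such that
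\[
a(\rho/2)-a(2R)\le c_0,\qquad R:=4K\rho.
\]
Let $d(x,y)=\rho$, and let $U$ be the set of directions at $x$ whose minimizing geodesic meets $B(y,\rho/4)$. Then
\[
v_0(\rho/4)^n\le(2\rho)^n\int_UJ(\xi,\rho/2)\,d\xi,
\]
so that $\int_UJ(\xi,2R)\,d\xi\ge c_0$. Hence the points $q$ of these minimizing geodesics with $R\le d(x,q)\le2R$ form a set $E_y$ of measure at least $c_0R^n$. They satisfy $d(q,y)\le d(q,x)-\rho/2$.

\emph{A concave function.} Let $\phi(s)=s-Ks^2/(2R)$, so that $\frac12\le\phi'\le\frac32$ on $[-2\rho,2\rho]$. For $E\subset\{R\le d(x,\cdot)\le2R\}$ with $\mu(E)\ge c_0R^n$, define on $B(x,2\rho)$
\[
f_E(y)=\fint_E\phi\big(d(q,y)-d(q,x)\big)\,d\mu(q).
\]
Let $\gamma$ be a unit speed geodesic through $y$ with direction $\xi$, and let $\zeta_q$ be a minimizing direction from $y$ to $q$. Toponogov's theorem gives
\[
d(q,\gamma(s))\le d(q,y)-s\langle\zeta_q,\xi\rangle+s^2/R.
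\]
So $f_E\circ\gamma$ has a smooth upper barrier at $0$ with second derivative at most
\[
\frac3R-\frac KR\fint_E\langle\zeta_q,\xi\rangle^2\le\frac{3-K\tau^2/2}R=-\frac1R.
\]
Therefore $f=\inf_Ef_E$ is $\frac32$-Lipschitz and satisfies $\nabla^2f\le-1/R$ along geodesics. Moreover $f(x)=0$, and the sets $E_y$ show that $f\le-\rho/2$ on $\partial B(x,\rho)$.

\emph{The flow.} By the smoothing theorem of Greene and Wu \cite{GW}, there is a smooth $\tilde f$ near $\overline B(x,\rho)$ with $|\tilde f-f|<\rho/10$, $|\nabla\tilde f|\le2$ and $\nabla^2\tilde f\le-1/(2R)$. Its values on $B(x,\rho/8)$ exceed those on $\partial B(x,\rho)$. Its gradient flow $\Phi_s$ therefore maps $B(x,\rho/8)$ into $B(x,\rho)$ for all $s\ge0$, and
\[
|d\Phi_s|\le e^{-s/2R},\qquad|\partial_s\Phi_s|\le2e^{-s/2R}.
\]
For large $T$, the set $\Phi_T(B(x,\rho/8))$ lies in an arbitrarily small normal ball. Thus every ball is contractible in $M$.

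Let $\omega$ be closed, of positive degree, on $B(x,2\rho)$. On the small ball, $\omega=dv_1$ with $|v_1|\le R\sup|\omega|$. Then
\[
v=\Phi_T^*v_1-\int_0^T\Phi_s^*\iota_{\nabla\tilde f}\,\omega\,ds
\]
is a primitive of $\omega$ on $B(x,\rho/8)\supset B(x,r)$, and $|v|\le C(n)R\sup|\omega|$.
\end{proof}

\subsection{Primitives with compact support}

From now on, only \eqref{D} and \eqref{P} are assumed. For $r>0$, let $X_r$ be a maximal $r$-separated set. Let $(\eta_a)_{a\in X_r}$ be a smooth partition of unity with $\eta_a$ supported in $B(a,2r)$ and $|d\eta_a|\lesssim1/r$.

A $j$-simplex is a tuple $\sigma=(a_0,\dots,a_j)$ whose balls $B(a_i,2r)$ have a common point. Its face $\sigma_i$ is obtained by deleting $a_i$. For a family $\alpha=(\alpha_\sigma)$ of forms, each defined on a ball containing $B(a_0,2r)$, put
\[
(\delta\alpha)_\sigma=\sum_i(-1)^i\alpha_{\sigma_i},\qquad
\cW\alpha=\sum_\sigma\eta_{a_0}d\eta_{a_1}\wedge\dots\wedge d\eta_{a_j}\wedge\alpha_\sigma.
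\]
Since $\sum\eta_a=1$ and $\sum d\eta_a=0$,
\begin{equation}\label{whitney}
d\cW\alpha=\cW\delta\alpha+(-1)^j\cW d\alpha.
\end{equation}

\begin{lemma}\label{compact}
Let $\omega$ be a smooth closed $k$-form, $k\ge1$, compactly supported in a ball $B$ of radius $r$, with $\int\omega=0$ if $k=n$. Then $\omega=dv$, where $v$ is smooth, supported in $CB$, and $\|v\|_\infty\lesssim r\|\omega\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{P}, $\int\omega\wedge\phi=0$ for each closed $(n-k)$-form $\phi$ on $\kappa B$. Poincar\'e duality on $\kappa B$ gives $\omega=dw$ with $w$ compactly supported in $\kappa B$, but with no bound on $w$.

Below, each use of $\delta$ or of \eqref{P} shrinks the balls on which the forms are defined. There are boundedly many steps, so it suffices to start from balls $B(a_0,Cr)$. We always choose the zero primitive for the zero form. All families are then supported on simplices contained in $CB$.

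Set $\alpha^0_a=\omega$. For $0\le j<k$, solve $d\beta^j=\alpha^j$ by \eqref{P}, and put $\alpha^{j+1}=\delta\beta^j$. Each $\alpha^j$ satisfies $d\alpha^j=0$, $\delta\alpha^j=0$ and $|\alpha^j|\lesssim r^j\|\omega\|_\infty$. In particular $c=\alpha^k$ is a family of constants. By \eqref{whitney},
\[
\omega=dv_1\pm\cW c,\qquad v_1=\sum_j\pm\cW\beta^j,\qquad|v_1|\lesssim r\|\omega\|_\infty.
\]

The family $e^0=\beta^0-w$ satisfies $de^0=0$ and $\delta e^0=\alpha^1$. Suppose that $j<k-1$, $de^j=0$ and $\delta e^j=\alpha^{j+1}$. Solve $d\gamma^j=e^j$ and put $e^{j+1}=\beta^{j+1}-\delta\gamma^j$. Then $de^{j+1}=0$ and $\delta e^{j+1}=\alpha^{j+2}$. Thus $b=e^{k-1}$ is a family of constants which solves $\delta b=c$ and is supported on simplices in $CB$.

By \eqref{D}, this linear system has an integer matrix of bounded size with bounded entries. There are finitely many such matrices, so the system also has a solution with $\max|b|\lesssim\max|c|$. For this solution $\cW c=d\cW b$ and $|\cW b|\lesssim r\|\omega\|_\infty$.
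\end{proof}

\subsection{A homotopy formula}

\begin{proposition}\label{homotopy}
For $t\in2^{\mathbb Z}$, there are linear operators $S_t$ and $h_t$, of degrees $0$ and $-1$, from $L^1_{loc}$ forms to smooth forms, such that:
\begin{enumerate}
\item $|S_t\omega(x)|+t^{-1}|h_t\omega(x)|\lesssim\fint_{B(x,Ct)}|\omega|$;
\item on a ball of radius $r\ge t$, the form $S_t\omega$ is determined by at most $C(r/t)^D$ linear functionals of $\omega$;
\item $dS_t=S_td$ and $S_t-S_{2t}=dh_t+h_td$ on forms with $\omega,d\omega\in L^1_{loc}$;
\item in $L^2$, $S_t\to I$ weakly as $t\to0$, and $S_t\to0$ strongly as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the sets $X_t$ as disjoint, and now allow simplices with vertices in $X_t\cup X_{2t}$ for some $t$. By induction on $j\le n$, we attach to each $j$-simplex a smooth $(n-j)$-form $\theta_\sigma$, supported in $B(a_0,Ct)$, with $|\theta_\sigma|\lesssim t^j/V(a_0,t)$. For $j=0$, take a bump $n$-form of integral one. For $j\ge1$, the form $\sum(-1)^i\theta_{\sigma_i}$ is closed, and has integral zero if $j=1$. Lemma \ref{compact} provides $\theta_\sigma$ with
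\[
d\theta_\sigma=(-1)^j\sum_i(-1)^i\theta_{\sigma_i}.
\]
For $j=n+1$, the same sum is a closed function with compact support, so it vanishes.

For a $j$-form $\omega$, put $(\mathcal I\omega)_\sigma=\int\omega\wedge\theta_\sigma$. Stokes' formula gives $\mathcal Id=\delta\mathcal I$. Define $S_t=\cW\mathcal I$, using the partition of unity indexed by $X_t$.

On $[0,1]\times M$, consider the partition of unity formed by $(1-s)\eta_a$ for $a\in X_t$ and $s\eta_a$ for $a\in X_{2t}$. The corresponding operator $\tilde S=\widetilde{\cW}\mathcal I$ commutes with $d$ by \eqref{whitney}. It restricts to $S_t$ at $s=0$ and to $S_{2t}$ at $s=1$. Set $h_t=-\int_0^1\iota_{\partial_s}\tilde S\,ds$. Item 3 is Cartan's formula, and items 1 and 2 follow from the bounds on $\theta_\sigma$ and \eqref{D}.

By item 1, the $S_t$ are uniformly bounded on $L^2$ and $\|h_t\|_{2\to2}\lesssim t$. Testing item 3 on smooth compactly supported forms shows that $S_t$ has a weak limit $S_0$ as $t\to0$. This limit commutes with $d$. It also commutes with multiplication by $f\in C_0^\infty$, because $\|[S_t,f]\|_{2\to2}\lesssim t\|df\|_\infty$. Clearly $S_0=I$ on functions. If $S_0=I$ in degree $k$, then $S_0(f\,d\alpha)=f\,dS_0\alpha=f\,d\alpha$, so $S_0=I$ in degree $k+1$.

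Finally $|S_t\omega(x)|\lesssim\min(\mathcal M\omega(x),V(x,t)^{-1/2}\|\omega\|)$, and dominated convergence gives the limit as $t\to\infty$.
\end{proof}

Put $H_t=\sum_{s<t}h_s$. This operator enlarges supports by at most $Ct$, and $\|H_t\|_{2\to2}\lesssim t$. If $F\in L^2$ is closed in an open set, then
\begin{equation}\label{formula}
F=S_tF+dH_tF
\end{equation}
at distance greater than $Ct$ from its complement. Letting $t\to\infty$ shows that every closed $L^2$ form belongs to $\overline{\mathcal R(d)}$, as announced.

\begin{lemma}\label{friedrichs}
Let $F=dv$, with $v$ smooth and compactly supported in a ball $B$ of radius $r$. Then $F=dv'$, with $v'$ supported in $CB$ and $\|v'\|\lesssim r\|F\|$.
\end{lemma}

\begin{proof}
Use \eqref{formula} with $t\simeq r$, and apply Lemma \ref{compact} to $S_tF=dS_tv$, which is bounded by $C\mu(B)^{-1/2}\|F\|$.
\end{proof}

We call a form \emph{harmonic} in an open set if it is closed and coclosed there.

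\begin{lemma}\label{harmonic}
There is $\kappa_0$ with the following property. For every ball $B$, consider the harmonic forms in $L^2(\kappa_0B)$, with any Hilbert norm dominating $\mu(B)^{1/2}\fint_{\kappa_0B}|F|$. The restriction map to $L^2(B)$ then has singular values $s_l\lesssim l^{-2}$.
\end{lemma}

\begin{proof}
Let $F$ be harmonic in $B(x,2r)$ and let $r\le\rho<\rho'\le2r$. Take a cutoff $\eta$ equal to $1$ on $B(x,\rho)$ and supported in $B(x,\frac{\rho+\rho'}2)$, and take $t\le c(\rho'-\rho)$. Pair \eqref{formula} with $\eta^2F$ and use $\langle F,d(\eta^2H_tF)\rangle=0$. This gives
\begin{equation}\label{cacc}
\|F\|_{B(x,\rho)}\le\|\eta S_tF\|+\frac{Ct}{\rho'-\rho}\|F\|_{B(x,\rho')}.
\end{equation}
Choose $t\simeq\rho'-\rho$ so that the last coefficient is at most $\frac12$. The first term is then at most $C(\frac r{\rho'-\rho})^DV(x,r)^{1/2}\fint_{B(x,2r)}|F|$. The usual iteration over the radii yields
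\begin{equation}\label{RH}
\|F\|_{B(x,r)}\lesssim V(x,r)^{1/2}\fint_{B(x,2r)}|F|.
\end{equation}

Next take $\rho=r$ and $\rho'=2r$. The first term in \eqref{cacc} vanishes on a subspace of codimension at most $C(r/t)^D$. So the restriction of harmonic forms from $L^2(B(x,2r))$ to $L^2(B(x,r))$ has singular values $\lesssim l^{-1/D}$. Compose $\lceil2D\rceil$ such restrictions with \eqref{RH}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{hardy}

\subsection{A Calder\'on--Zygmund decomposition for closed forms}

\begin{lemma}\label{CZ}
Let $\omega\in L^2$ be closed, $1\le q<2$ and $\lambda>0$. Put
\[
m=(\mathcal M|\omega|^q)^{1/q},\qquad\Omega=\{m>\lambda\},\qquad\rho=\dist(\cdot,M\setminus\Omega).
\]
For dyadic $t_0<t_1$, one has $S_{t_0}\omega-S_{t_1}\omega=G+db$, where $G$ is closed, $|G|\lesssim\min(\lambda,m)$, $b\in\dom(d)$, and $b$ and $db$ vanish outside $\Omega$. If $q>\frac{2D}{D+2}$, then also $\|b/\rho\|^2\lesssim\lambda^2\mu(\Omega)$.
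\end{lemma}

\begin{proof}
Let $\chi_t=\min(1,(\rho/t-1)_+)$ and $b=\sum\chi_th_t\omega$, with sums over dyadic $t\in[t_0,t_1)$. Since $dh_t\omega=(S_t-S_{2t})\omega$,
\[
G=\sum(1-\chi_t)(S_t-S_{2t})\omega-\sum d\chi_t\wedge h_t\omega.
\]
At a given point $x$, the factor $1-\chi_t$ is nondecreasing in $t$ and vanishes for $t\le\rho(x)/2$. Summing by parts, the first sum becomes $\sum c_tS_t\omega(x)$ over $t>\rho(x)/2$, with $\sum|c_t|\le2$. The second sum has at most two nonzero terms, with $t\ge\rho(x)/2$. For such $t$, a ball $B(x,Ct)$ meets $M\setminus\Omega$. Item 1 of Proposition \ref{homotopy} therefore gives $|G|\lesssim\min(\lambda,m)$.

Cover $\Omega$ by Whitney balls $B_i$ with bounded overlap and radii $r_i\simeq\rho$ on $B_i$. Only scales $t\lesssim r_i$ contribute to $b$ on $B_i$, and $\int_{CB_i}|\omega|^q\lesssim\lambda^q\mu(B_i)$. Interpolating between the $L^q\to L^q$ and $L^q\to L^\infty$ bounds for averages at scale $t$, we get
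\[
\|h_t\omega\|_{B_i}\lesssim t\,(r_i/t)^{D(\frac1q-\frac12)}\lambda\,\mu(B_i)^{1/2}.
\]
If $q>\frac{2D}{D+2}$, the sum over $t$ is $\lesssim r_i\lambda\mu(B_i)^{1/2}$.
\end{proof}

\subsection{The square function}

Let $\frac{2D}{D+2}<q<p<2$, let $\omega\in L^2\cap L^p$ be closed, and use Lemma \ref{CZ}. The spectral theorem gives $\|\mathcal AG\|\lesssim\|G\|$.

If $x\notin\Omega$ and $d(x,y)<t$, then $\rho(y)<t$. Hence
\[
\int_{M\setminus\Omega}(\mathcal A\,db)^2\lesssim\int_0^\infty\|td^*de^{-t^2\Delta}b\|^2_{\{\rho\le t\}}\frac{dt}t.
\]
Splitting $b$ according to the size of $\rho/t$, we obtain from (H3)
\[
\|td^*de^{-t^2\Delta}b\|_{\{\rho\le t\}}\lesssim\sum_{j\ge0}4^{-j}t^{-1}\|b\|_{\{\rho\le2^{j+1}t\}}.
\]
The $j$-th term has norm $\lesssim2^{-j}\|b/\rho\|$ in $L^2(dt/t)$. Since $\lambda^2\mu(\Omega)\le\int\min(\lambda,m)^2$, we conclude that
\[
\mu\big(\{\mathcal A(S_{t_0}\omega-S_{t_1}\omega)>\lambda\}\big)\lesssim\lambda^{-2}\int_M\min(\lambda,m)^2.
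\]
Integration against $\lambda^{p-1}d\lambda$ gives
\[
\|\mathcal A(S_{t_0}\omega-S_{t_1}\omega)\|_p\lesssim\|m\|_p\lesssim\|\omega\|_p.
\]
As $t_0\to0$ and $t_1\to\infty$, the forms $S_{t_0}\omega-S_{t_1}\omega$ converge weakly to $\omega$ in $L^2$. Their images under $td^*e^{-t^2\Delta}$ converge pointwise, so Fatou's lemma gives $\|\mathcal A\omega\|_p\lesssim\|\omega\|_p$.

The reverse inequality is (H1), and the case $p=2$ is the spectral theorem. This proves item 1 for $d$. The Hodge star gives it for $d^*$.

\subsection{The Hodge projector}

Let $p=2-\gamma$ with $0<\gamma\le\frac12$, let $F\in L^2\cap L^p$, and put $\omega=\Pi F$ and $m=\mathcal M\omega$. Apply Lemma \ref{CZ} with $q=1$ and take a weak limit. We obtain a closed form $G_\lambda\in L^2$ with $|G_\lambda|\lesssim\lambda$ and $G_\lambda=\omega$ on $\{m\le\lambda\}$. As $\langle\omega-F,G_\lambda\rangle=0$,
\[
\int_{m\le\lambda}|\omega|^2\le\int_{m\le\lambda}|F||\omega|+C\lambda\int_{m>\lambda}(|F|+|\omega|).
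\]
Fix $\lambda_0>0$ and set
\[
\tilde m=\max(m,\lambda_0),\qquad E=\int|\omega|^2\tilde m^{-\gamma},\qquad Y=\int_{|\omega|>\lambda_0/2}|\omega|^p.
\]
Both $E$ and $Y$ are finite. Integrating against $\gamma\lambda^{-1-\gamma}d\lambda$ over $(\lambda_0,\infty)$ gives
\begin{equation}\label{lewis}
E\le\int|F||\omega|\tilde m^{-\gamma}+C\gamma\int_{m>\lambda_0}(|F|+|\omega|)m^{p-1}.
\end{equation}
Here and below, $C$ is independent of $\gamma$.

The maximal theorem gives $\int_{m>\lambda_0}m^p\le CY$. By H\"older's inequality,
\[
Y\le E^{p/2}\Big(\int_{|\omega|>\lambda_0/2}\tilde m^p\Big)^{\gamma/2}\le CE^{p/2}Y^{\gamma/2},
\]
so $Y\le CE$. Also $(|\omega|\tilde m^{-\gamma})^{p'}\le|\omega|^2\tilde m^{-\gamma}$, since $|\omega|\le\tilde m$. Thus \eqref{lewis} yields
\[
E\le C\|F\|_pE^{1/p'}+C\gamma E.
\]
For small $\gamma$, we deduce that $Y\lesssim\|F\|_p^p$. Letting $\lambda_0\to0$ shows that $\Pi$ is bounded on $L^p$, and hence on $L^{p'}$ by duality.

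For $p<2$ close to $2$, apply item 1 to $\Pi F$ and $F-\Pi F$. This gives $\|F\|_{H^p}\simeq\|F\|_p$ on $L^2\cap L^p$. By the duality in (H2), $\|F\|_{p'}\lesssim\|F\|_{H^{p'}}$ for $F\in L^2$, and (H1) gives the converse. The bounds for the Riesz transforms now follow from (H2). \qed

\section{Proof of Theorem \ref{main2}}\label{quad}

\subsection{Cubes and local harmonic forms}

We use random partitions as in \cite{CKR}. Let $\ell_j=\vartheta^j$ for $j_0\le j\le j_1$, where $\vartheta\le\frac12$ will be fixed shortly. No constant will depend on $j_0$ or $j_1$.

Enumerate each set $X_{\ell_j}$. Given $\varrho\in[1,2]$, partition $M$ by assigning each point to the first ball $B(y,\varrho\ell_j)$, $y\in X_{\ell_j}$, which contains it. The \emph{cubes} of generation $j$ are the non-null atoms of the common refinement of the partitions of indices $j_0,\dots,j$. Each has diameter at most $4\ell_j$ and finitely many children. Inclusions between cubes refer to this tree structure.

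Call a point $x$ \emph{$j$-padded} if $|d(x,y)-\varrho\ell_i|>\epsilon\ell_j$ for all $i\le j$ and $y\in X_{\ell_i}$. The ball $B(x,\epsilon\ell_j)$ then lies in one cube of generation $j$. By \eqref{D}, the set of $\varrho$ for which $x$ is not $j$-padded has measure at most $C\epsilon\sum_{i\le j}\ell_j/\ell_i\le2C\epsilon$. Fix $\epsilon\in(0,1)$ so that this is at most $\frac14$, and set $\vartheta=\epsilon/(5\kappa_0)$.

A cube $R$ of generation $j>j_0$ is \emph{good} if it contains a point $x$ which is both $j$-padded and $(j-1)$-padded. If $Q$ is its parent and $B=B(x,5\ell_j)$, then
\begin{equation}\label{good}
R\subset B\subset\kappa_0B\subset Q,\qquad\mu(Q)\lesssim\mu(R).
\end{equation}
Until Section \ref{end}, we fix $\varrho$ and work inside one cube of generation $j_0$.

For a cube $Q$, define two closed subspaces $\cZ_Q\subset\mathcal G_Q$ of $L^2(Q)$. The space $\mathcal G_Q$ is the closure of the restrictions of closed $L^2$ forms on $M$. The space $\cZ_Q$ is the closure of the forms $dv$, with $v$ smooth and compactly supported in the interior of $Q$. Let $Z_Q$ be the orthogonal projector onto $\cZ_Q$, and put
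\[
E_Q=\{F\in\mathcal G_Q;\ F\perp\cZ_Q\},\qquad E_Q^A=\{F\in\mathcal G_Q;\ AF\perp\cZ_Q\}.
\]
Restriction to a subcube $R$ maps $E_Q$ into $E_R$ and $E^A_Q$ into $E^A_R$. By the Lax--Milgram lemma on $\cZ_Q$, the contraction
\[
U_Q=I-Z_Q:E^A_Q\to E_Q
\]
is invertible, with $\|U_Q^{-1}\|\le\|A\|_\infty/c_A$.

Let $\|F\|_{-1}=\inf\{\|v\|;\ dv=F\}$, which is a Hilbert norm on $\mathcal R(d)$. For $Q$ of generation $j$, put $\ell_Q=\ell_j$ and
\[
\beta_Q(F)=\ell_Q^{-1}\|Z_QF\|_{-1}.
\]

\begin{lemma}\label{beta}
For every cube $Q$ and $F\in L^2(Q)$, one has $\sum_{R\subset Q}\beta_R(F)^2\lesssim\|F\|_Q^2$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the sum of the projectors $Z_R$ of generation $i$, and let $Z_{j_1+1}=0$. These projectors decrease with $i$. Every $G$ in the range of $Z_i$ satisfies $\|G\|_{-1}\lesssim\ell_i\|G\|$. To see this, group the cubes according to the ball $B(y,\varrho\ell_i)$ to which they are assigned, and use Lemma \ref{friedrichs}, bounded overlap and a weak limit.

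For $R$ of generation $j$, one has $Z_RF=\sum_{i\ge j}\mathbf 1_R(Z_i-Z_{i+1})F$, so that
\[
\beta_R(F)\lesssim\sum_{i\ge j}\vartheta^{i-j}\|(Z_i-Z_{i+1})F\|_R.
\]
Conclude by the Cauchy--Schwarz inequality and orthogonality.
\end{proof}

\subsection{Harmonic forms are almost finite dimensional}

\begin{proposition}\label{finite}
There are $N_1\lesssim1$ and, for each good cube $R$, a subspace $\cL_R\subset L^2(R)$ of dimension at most $N_1$, such that for every cube $Q$ and every $F\in E_Q$,
\[
\sum_{R\subset Q,\ R\text{ good}}\dist_{L^2(R)}(F,\cL_R)^2\lesssim\|F\|_Q^2.
\]
\end{proposition}

For a finite family $\bF=(F_a)_{a\in I}$ of forms and $c\in\mathbb C^I$, write $F_c=\sum c_aF_a$. For a subspace $W\subset\mathbb C^I$, put $|\bF|_W^2=\sum_e|F_e|^2$, where $e$ runs over an orthonormal basis of $W$. Set
\[
\tau_i(R,\bF)=\min_{\operatorname{codim}W\le i}\int_R|\bF|^2_W.
\]
This is the sum of the eigenvalues of the Gram matrix of $\bF$ in $L^2(R)$, with the $i$ largest omitted.

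\begin{lemma}\label{drop}
There is $N\lesssim1$ with the following property. Let $R$ be good with parent $Q$, let $\bF$ be a family in $E_Q$, and let $W_0,\dots,W_{N-1}$ be subspaces with $\operatorname{codim}W_i\le i$. Put $a_i=\fint_Q|\bF|_{W_i}$. Then $\tau_i(R,\bF)\le\frac1{12}\mu(R)a_i^2$ for some $i<N$.
\end{lemma}

\begin{proof}
We may assume that $|I|\ge N$ and that all $a_i>0$, since otherwise some $\tau_i$ vanishes. Put $w=\sum_{i<N}|\bF|_{W_i}/a_i$, so that $\fint_Qw=N$. Consider the quadratic forms
\[
G(c)=N\fint_Q\frac{|F_c|^2}w,\qquad G'(c)=\fint_R|F_c|^2,
\]
with $0/0=0$, and their decreasing eigenvalues $g_l$ and $g'_l$. The Cauchy--Schwarz inequality gives $(\fint_Q|F_c|)^2\le G(c)$. Also
\[
\sum_{l>i}g_l\le\tr(G|_{W_i})\le Na_i^2.
\]

By \eqref{good} and Lemma \ref{harmonic}, $G'(c)=\|TG^{1/2}c\|^2$ for an operator $T$ with singular values $s_l\le Cl^{-2}$. Here $C$ is independent of $N$. The inequalities of Weyl and Horn for singular values of products give
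\[
g'_{l+N}\le CN^{-4}g_l,\qquad\prod_{l\le N}g'_l\le(CN^{-4})^N\prod_{l\le N}g_l.
\]
Hence $g'_{i+1}\le CN^{-4}g_{i+1}$ for some $i<N$. For this $i$,
\[
\frac{\tau_i(R,\bF)}{\mu(R)}\le Ng'_{i+1}+CN^{-4}\sum_{l>i}g_l\le CN^{-2}a_i^2.
\]
It remains to take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We first prove a dual statement. Take finitely many cubes $Q_a$ and forms $F_a\in E_{Q_a}$. Let $\bF_Q$ be the family of those $F_a$ with $Q_a\supset Q$. Writing $\hat R$ for the parent of $R$, we claim that
\begin{equation}\label{dual}
\sum_{R\text{ good}}\tau_N(R,\bF_{\hat R})\lesssim\sum_a\|F_a\|^2.
\end{equation}

For $S$ equal to $Q$ or to one of its children, put
\[
\psi_S(W)=\int_S|\bF_Q|^2_W-\frac{\mu(S)}2\Big(\fint_S|\bF_Q|_W\Big)^2,\qquad
\Psi_i(S,Q)=\min_{\operatorname{codim}W\le i}\psi_S(W).
\]
Note that $\psi_S(W)$ lies between $\frac12\int_S|\bF_Q|_W^2$ and $\int_S|\bF_Q|_W^2$. Summing over the children $S$,
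\begin{equation}\label{variance}
\psi_Q(W)=\sum_S\psi_S(W)+\frac12\sum_S\mu(S)\Big(\fint_S|\bF_Q|_W-\fint_Q|\bF_Q|_W\Big)^2.
\end{equation}
Therefore $\Gamma_i(Q):=\Psi_i(Q,Q)-\sum_S\Psi_i(S,Q)$ is nonnegative.

In passing from $\bF_Q$ to $\bF_S$, we may add the new coordinates to $W$. This does not change its codimension and can only increase the subtracted term. Hence
\[
\Psi_i(S,S)\le\Psi_i(S,Q)+\sum_{Q_a=S}\|F_a\|^2.
\]
Telescoping over the cubes which have children gives $\sum_Q\Gamma_i(Q)\le\sum_a\|F_a\|^2$.

Let $R$ be a good child of $Q$, let $W_i$ realize $\Psi_i(Q,Q)$, and abbreviate $\tau_i=\tau_i(R,\bF_Q)$. By \eqref{variance},
\[
\psi_R(W_i)\le\tau_i+\Gamma_i(Q),\qquad\mu(R)\Big(a_i-\fint_R|\bF_Q|_{W_i}\Big)^2\le2\Gamma_i(Q).
\]
Thus $\mu(R)a_i^2\le4\tau_i+8\Gamma_i(Q)$. For the index given by Lemma \ref{drop}, it follows that $\tau_N\le\tau_i\le\Gamma_i(Q)$. Each cube has boundedly many good children by \eqref{good}, so \eqref{dual} holds.

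Now let $\mathcal K$ be the set of families $\Xi=(\Xi_R)_{R\text{ good}}$ of operators on $L^2(R)$ with $0\le\Xi_R\le I$ and $\tr\Xi_R\le N$. It is convex, and compact in the weak operator topology. For $F\in E_Q$ with $\|F\|\le1$, the function
\[
\Xi\longmapsto\sum_{R\text{ good},\ \hat R\subset Q}\langle(I-\Xi_R)F,F\rangle_R
\]
is affine and continuous on $\mathcal K$.

Any convex combination of such functions, with weights $p_a$, has minimum at most a fixed constant $C$. Indeed, apply \eqref{dual} to the forms $\sqrt{p_a}F_a$, and let $\Xi_R$ project onto the $N$ leading singular directions of $\bF_{\hat R}$ in $L^2(R)$. By the minimax theorem \cite{Fan}, there is a single $\Xi\in\mathcal K$ at which all these functions are at most $C$.

Let $\cL_R$ be the spectral subspace of $\Xi_R$ for $(\frac12,1]$. Its dimension is at most $N_1:=2N$, and $\dist(F,\cL_R)^2\le2\langle(I-\Xi_R)F,F\rangle_R$. The remaining term $R=Q$ is at most $\|F\|_Q^2$.
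\end{proof}

\subsection{Approximation by $A$-harmonic forms}

Let $F\in L^2$ be closed. For each cube $Q$, put
\[
F_Q=(I-Z_Q)\mathbf 1_QF\in E_Q,\qquad F_Q^A=U_Q^{-1}F_Q\in E_Q^A.
\]
Then $\mathbf 1_QF-F^A_Q\in\cZ_Q$.

\begin{proposition}\label{approx}
One has $\displaystyle\sum_{R\text{ good}}\ell_R^{-2}\|\mathbf 1_RF-F^A_R\|_{-1}^2\lesssim\|F\|^2$.
\end{proposition}

\begin{proof}
Each term is at most $(\beta_R(F)+\beta_R(F^A_R))^2$. By Lemma \ref{beta}, it suffices to bound $\sum\beta_R(F^A_R)^2$.

Let $\alpha_R(w)=\dist_{L^2(R)}(w,\cL_R)$ if $R$ is good, and $\alpha_R=0$ otherwise. Define operators $P_Q$ on $E_Q$ and $P'_Q$ on $E^A_Q$ by
\[
\langle P_Qw,w\rangle=\|w\|_Q^2+\sum_{R\subset Q}\alpha_R(w)^2,\qquad
\langle P'_Qy,y\rangle=\|y\|_Q^2+\sum_{R\subset Q}\beta_R(y)^2.
\]
By Proposition \ref{finite} and Lemma \ref{beta}, both lie between $I$ and $CI$.

\emph{Self-adjoint problems.} For $0<s\le\frac12$, consider on $E_Q\oplus E_Q^A$ the coercive functional
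\[
\Phi_Q(w,y)=\langle P_Qw,w\rangle+\langle P'_Qy,y\rangle-2s\re\langle w,y\rangle_Q-2\re\langle F,w\rangle_Q.
\]
Let $(w_Q^s,y_Q^s)$ be its minimizer and $m_Q$ its minimum. Then $-2\|F\|_Q^2\le m_Q\le0$.

If $Q$ has children $S$, then $\Phi_Q(w,y)=\alpha_Q(w)^2+\beta_Q(y)^2+\sum_S\Phi_S(w|_S,y|_S)$. Hence
\[
m_Q\ge\alpha_Q(w^s_Q)^2+\beta_Q(y_Q^s)^2+\sum_Sm_S.
\]
For a cube of the last generation, the same inequality holds with $-2\|F\|_Q^2$ in place of the last sum. Telescoping gives
\begin{equation}\label{telescope}
\sum_Q\big(\alpha_Q(w_Q^s)^2+\beta_Q(y^s_Q)^2\big)\le2\|F\|^2.
\end{equation}

\emph{Removing the parameter.} Fix a good cube $R$, and drop it from the notation for $P$, $P'$, $U$, $w^s$ and $y^s$. The Euler--Lagrange equations are
\[
Pw^s-sUy^s=F_R,\qquad P'y^s=sU^*w^s.
\]
Put
\[
\Theta=P'^{-1}U^*P^{-1/2},\qquad T=P^{-1/2}U\Theta,\qquad z=P^{-1/2}F_R.
\]
The operator $T$ is self-adjoint. Since $U^{-1}$ is bounded, $cI\le T\le I$ with $c\gtrsim1$. Using $U\Theta=P^{1/2}T$, we find
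\[
w^s=P^{-1/2}(I-s^2T)^{-1}z,\qquad y^s=s\Theta(I-s^2T)^{-1}z,\qquad F^A_R=\Theta T^{-1}z.
\]

Fix distinct numbers $s_0,\dots,s_{N_1}\in(0,\frac12]$, the same for all cubes. The projections of the $w^{s_i}$ onto $\cL_R$ are linearly dependent. So there is a unit vector $(a_i)$ with
\[
\Big\|\sum_i a_iw^{s_i}\Big\|\le e_R:=\sum_i\alpha_R(w^{s_i}).
\]
Lemma \ref{rational} in the Appendix then provides bounded coefficients $b_i$ such that
\[
\Big\|F^A_R-\sum_ib_is_i^{-1}y^{s_i}\Big\|\lesssim e_R.
\]
Consequently $\beta_R(F^A_R)\lesssim e_R+\sum_i\beta_R(y^{s_i})$. Square, sum over $R$, and use \eqref{telescope} for each $s_i$.
\end{proof}

\subsection{End of the proof}\label{end}

Let $F\in L^2$ be closed. For $j\in\mathbb Z$, put $r_j=\epsilon\ell_j/5$, and for $x\in X_{r_j}$ set
\[
\gamma(x,j)=\inf\big\{\ell_j^{-1}\|v\|;\ v\in\dom(d),\ d^*A(F-dv)=0\text{ in }B(x,5r_j)\big\}.
\]
This number does not depend on $\varrho$. If $x$ is $j$-padded and $(j-1)$-padded, and $R$ is its cube of generation $j$, then
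\[
\gamma(x,j)\le\ell_j^{-1}\|\mathbf 1_RF-F^A_R\|_{-1}.
\]
This happens for a set of $\varrho$ of measure at least $\frac12$, and each such cube contains boundedly many points of $X_{r_j}$. Sum Proposition \ref{approx} over the top cubes, average over $\varrho$, and let $j_0\to-\infty$ and $j_1\to\infty$. We obtain
\begin{equation}\label{gamma}
\sum_{j\in\mathbb Z}\gamma_j^2\lesssim\|F\|^2,\qquad\gamma_j^2:=\sum_{x\in X_{r_j}}\gamma(x,j)^2.
\end{equation}

We claim that $\|\mathcal Q_tF\|\lesssim\gamma_j$ for $r_{j+1}\le t\le r_j$. Write $r=r_j$ and fix any $\gamma>\gamma_j$. Choose admissible forms $v_x$ with $\sum\|v_x\|^2\le\ell_j^2\gamma^2$, and put $F_x=F-dv_x$. With the partition of unity $(\eta_x)_{x\in X_r}$,
\[
F=dv-\sum d\eta_x\wedge v_x+G,\qquad v=\sum\eta_xv_x,\qquad G=\sum\eta_xF_x.
\]
Testing $d^*AF_x=0$ against a cutoff of $v_x$ gives
\[
\|dv_x\|_{B(x,2r)}\lesssim\|F\|_{B(x,5r)}+r^{-1}\|v_x\|.
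\]
So $G\in L^2$ and $v\in\dom(d)$. We treat the three terms in turn, using the uniform bounds for $\mathcal Q_t$, $t\DA\mathcal Q_t$ and $(1+t^2\DA^2)^{-1}$.

First, $dv=\DA v'$, where $v'$ is the component of $v$ in $A^{-1}\overline{\mathcal R(d^*)}$. Hence $\|\mathcal Q_tdv\|\lesssim t^{-1}\|v\|\lesssim\gamma$. The second term has $L^2$ norm $\lesssim\gamma$.

For the third, note that $F_x$ is annihilated by $d$ and $d^*A$ in $B(x,5r)$. The commutator $[\DA,\eta_x]$ is a multiplication operator of size $\lesssim1/r$, and these commutators add up to zero. Thus, on $B(y,r)$ with $y\in X_r$,
\[
\DA G=\sum_x[\DA,\eta_x](F_x-F_y).
\]
For the indices $x$ which contribute, $F_x-F_y=d(v_y-v_x)$ is annihilated by $d^*A$ in $B(y,2r)$. Caccioppoli's inequality gives
\[
\|F_x-F_y\|_{B(y,r)}\lesssim r^{-1}(\|v_x\|+\|v_y\|).
\]
The same computation applies to $dG$ and $d^*AG$ separately. Hence $G\in\dom(\DA)$ and $\|\mathcal Q_tG\|\lesssim t\|\DA G\|\lesssim\gamma$. This proves the claim, and \eqref{gamma} gives
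\begin{equation}\label{upper}
\int_0^\infty\|\mathcal Q_tF\|^2\frac{dt}t\lesssim\|F\|^2
\end{equation}
for every $F\in\overline{\mathcal R(d)}$ and every bounded accretive $A$.

With suitable signs in each degree, the Hodge star is a unitary bundle map $J$ such that $J^{-1}d^*J=d$ and $J^{-1}dJ=d^*$. Then
\[
J^{-1}A\,\DA\,A^{-1}J=\mathcal D_{A'},\qquad A'=J^{-1}A^{-1}J,
\]
and $J^{-1}A$ maps $A^{-1}\overline{\mathcal R(d^*)}$ onto $\overline{\mathcal R(d)}$. So \eqref{upper} also holds on $A^{-1}\overline{\mathcal R(d^*)}$, and hence on all of $L^2$.

The adjoint $\DA^*=d^*+A^*d(A^*)^{-1}$ is likewise conjugate under $J$ to an operator of the same class, and so satisfies \eqref{upper}. The lower quadratic estimate follows by duality. The functional calculus and the square root estimate are standard consequences \cite[Section 2]{AKM}. \qed

\appendix
\section{A lemma on resolvents}

\begin{lemma}\label{rational}
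Let $0<c\le1$, and let $t_0,\dots,t_N\in(0,\frac14]$ be distinct. There is $C$, depending only on these numbers, with the following property. Let $T$ be self-adjoint on a Hilbert space, with $cI\le T\le I$. Let $z$ be a vector and $z_i=(I-t_iT)^{-1}z$. For each unit vector $a\in\mathbb C^{N+1}$, there is $b\in\mathbb C^{N+1}$ with $|b|\le C$ and
\[
\Big\|T^{-1}z-\sum b_iz_i\Big\|\le C\Big\|\sum a_iz_i\Big\|.
\]
\end{lemma}

\begin{proof}
Let $q(\zeta)=\prod(1-t_i\zeta)$ and $p_a(\zeta)=q(\zeta)\sum a_i(1-t_i\zeta)^{-1}$. The map $a\mapsto p_a$ is an isomorphism onto the polynomials of degree at most $N$, and $\sum a_iz_i=p_a(T)q(T)^{-1}z$.

Factor $p_a=\lambda p_-p_+$, where $p_-$ is monic and carries the roots of modulus at most $c/2$, and $p_+(0)=1$. Both $p_-$ and $p_+$ have bounded coefficients, so $|\lambda|\ge1/C$. Since $|p_-|\ge(c/2)^N$ on $[c,1]$,
\[
\|p_+(T)q(T)^{-1}z\|\le C\Big\|\sum a_iz_i\Big\|.
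\]
The polynomial $(q-p_+)/\zeta$ has degree at most $N$ and bounded coefficients. It therefore equals $p_b$ for some $b$ with $|b|\le C$. Finally,
\[
T^{-1}z-\sum b_iz_i=T^{-1}p_+(T)q(T)^{-1}z.\qedhere
\]
\end{proof}

\end{document}
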